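# Inflaton couplings from $\Delta N_{\rm eff}$ beyond the branching fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Limits on inflaton decay into free-streaming dark radiation $X$ are usually stated as limits on the branching fraction $B_X$, and so constrain only a ratio of couplings. We derive the relation between the couplings and $\Delta N_{\rm eff}$ when the statistics of $X$, the depletion of the inflaton and the backreaction on the expansion are all kept, for a homogeneous condensate in the narrow-resonance regime. For bosons and slow reheating, the final dark fraction of the radiation is $B_X+(1-B_X)\Psi(\Theta)$. Here $\Theta$ depends on the absolute size of the couplings and $\Psi$ is fixed by the Blasius equation. An explicit inequality then turns $\Delta N_{\rm eff}<0.107$ into an upper limit on the dark coupling itself. In two benchmarks where the approximations are estimated to be under control, the limit on $B_X$ falls from $0.036$ to $6.9\times10^{-3}$ and $4.9\times10^{-4}$. For fermions we find the largest $\Delta N_{\rm eff}$ that the decay of the condensate can produce, whatever the Yukawa coupling.*

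## I. Introduction

The couplings of the inflaton determine how the universe was reheated, but thermalization of the Standard Model (SM) plasma removes most traces of them. A light particle $X$ that is made in inflaton decay and never interacts again is an exception. It survives as dark radiation and is measured through $\Delta N_{\rm eff}$.

Ghoshal, Lalak and Porey [1] used this observable to constrain inflaton couplings to dark scalars, fermions and gauge bosons (see also Ref. [2]). They found that $\Delta N_{\rm eff}$ is an increasing function of $B_X$ alone, and that *Planck* requires $B_X\lesssim0.09$. The recent effective-theory analysis of Xu [3] adds inflaton annihilation and keeps the branching-fraction description of the decay. With the current limit of Goldstein and Hill [4], that description gives $B_X<0.036$.

However, all particles from a two-body decay are born with the same momentum, and a free-streaming particle cannot scatter out of its mode. Occupation numbers can therefore matter even for very small couplings. For bosons this is narrow parametric resonance [5]. Moroi and Yin [6, 7] computed the occupation numbers for a prescribed inflaton background. They also noted the Pauli limit on the fermion number density and the risk of overproducing bosons. Bernal, Wu, Xu and Xu [8] included depletion, in a model where the boson later reheats the SM, and estimated the inflaton fraction that survives the stimulated decay. These are the works closest to ours. Pauli blocking has also been studied for decaying dark matter [9, 10] and for reheating through right-handed neutrinos [11]. Dark sectors that thermalize were treated in Ref. [12].

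In this work we follow the competition between the dark and visible channels until the inflaton has disappeared, and determine the final $\Delta N_{\rm eff}$. To our knowledge, the resulting formula for bosons, the coupling limits that follow from it, and the optimal ceiling for fermions are new. The relation of Ref. [1] is recovered as a limiting case.

*The plan of the paper is the following.* Section II relates $\Delta N_{\rm eff}$ to the dark fraction of the radiation. Section III gives the model. Section IV establishes two general properties of its solutions. Section V treats bosons and fermions and derives the limits on the couplings. Section VI summarizes the results, and three appendices contain the longer derivations.

We set $\hbar=c=k_B=1$ and $M_P=2.435\times10^{18}$ GeV. The inflaton mass is $m$, the scale factor is $a$, and the Hubble rate is $H$.

## II. Effective number of relativistic species

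Let $\rho_R$ be the SM radiation density, and let $F$ be the value of $\rho_X/(\rho_X+\rho_R)$ after the inflaton has decayed. We take $g_\star=106.75$ during reheating. Conservation of the SM entropy then gives [1, 3]

$$
\Delta N_{\rm eff}=\frac{43}{7}\left(\frac{10.75}{g_\star}\right)^{1/3}\frac{F}{1-F}=2.858\,\frac{F}{1-F}. \tag{1}
$$

In this notation the result of Ref. [1] is $F=B_X$.

Primordial abundances, the cosmic microwave background and baryon acoustic oscillations together give $\Delta N_{\rm eff}<0.107$ at 95% CL [4], that is,

$$
F<0.0361. \tag{2}
$$

The step from $0.09$ to $0.036$ is due to better data. We measure our improvements against the latter number.

## III. Quantum statistics and dark radiation

The inflaton couples to the Higgs doublet $\mathcal H$ through $\lambda_H m\,\phi\,\mathcal H^\dagger\mathcal H$, which gives the width $\Gamma_h=\lambda_H^2m/8\pi$. It also decays into pairs of a massless particle $X$ with $g$ internal states. Table I lists the two-body channels of Ref. [1], with all mass scales set to $m$. We write $\Gamma_\phi=\Gamma_h+\Gamma_X$ and $B_X=\Gamma_X/\Gamma_\phi$.

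**Table I.** *Dark decay channels and their vacuum widths.*

| $X$ | Interaction | $\Gamma_X$ | $g$ |
|---|---|---|---|
| Real scalar | $\lambda_\varphi m\,\phi\,\varphi^2$ | $\lambda_\varphi^2m/8\pi$ | 1 |
| Gauge boson | $(g_\gamma/m)\,\phi\,F_{\mu\nu}\tilde F^{\mu\nu}$ | $g_\gamma^2m/4\pi$ | 2 |
| Dirac fermion | $y_\chi\,\phi\,\bar\chi\chi$ | $y_\chi^2m/8\pi$ | 4 |

We make four assumptions.

1. The inflaton oscillates in a quadratic potential from a time $t_e$, at which $H=H_e\ll m$ and $\rho_R=\rho_X=0$.
2. The Higgs quanta thermalize quickly, and the visible decay proceeds at the rate $\Gamma_h$.
3. The particle $X$ streams freely and is produced in a narrow band around the momentum $m/2$.
4. The inflaton remains homogeneous. We neglect inflaton quanta created by rescattering of $X$ or by the plasma.

The energy densities then obey

$$
\begin{aligned}
\dot\rho_\phi+3H\rho_\phi&=-\Gamma_h\rho_\phi-J, & \dot\rho_R+4H\rho_R&=\Gamma_h\rho_\phi,\\
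\dot\rho_X+4H\rho_X&=J, & 3M_P^2H^2&=\rho\equiv\rho_\phi+\rho_R+\rho_X .
\end{aligned}\tag{3}
$$

Each comoving mode of $X$ redshifts through the momentum $m/2$ once. If it leaves with occupation number $f$, the energy transfer is

$$
J=H\rho_*\,f(\xi),\qquad \rho_*\equiv\frac{g\,m^4}{32\pi^2},\qquad \xi\equiv\frac{\Gamma_X\rho_\phi}{H\rho_*}, \tag{4}
$$

with

$$
f(\xi)=e^{\xi}-1\quad\text{(bosons)},\qquad f(\xi)=1-e^{-\xi}\quad\text{(fermions)}. \tag{5}
$$

Replacing $f$ by $\xi$ gives $J=\Gamma_X\rho_\phi$, and hence the equations of Ref. [1].

Equation (5) is the familiar Landau–Zener result for a prescribed background (for bosons, see Ref. [7]). We need it also when the condensate is depleted faster than a mode crosses the band. Appendix A derives it in that case from known exact solutions of many-body Landau–Zener models [13–15]. Equations (3)–(5) define our model, and Results 1–4 below are proved for these equations.

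## IV. Decay of the condensate during reheating

We define $T_{\rm RH}$ by $3M_P^2\Gamma_h^2=\pi^2g_\star T_{\rm RH}^4/30$ and introduce

$$
r=\frac{\Gamma_X}{\Gamma_h},\qquad z=\frac{\Gamma_h}{H},\qquad \zeta=\frac{\Gamma_\phi}{H},\qquad
\mu=\frac{\rho_*}{3M_P^2\Gamma_h^2}=9.016\times10^{-5}\,g\left(\frac{m}{T_{\rm RH}}\right)^4. \tag{6}
$$

The fractions of $\rho$ in the inflaton, the SM and $X$ are denoted by $\Omega$, $\Omega_R$ and $\Omega_X$. With $x=\ln(a/a_e)$, Eq. (3) becomes

$$
\frac{d\Omega}{dx}=\Omega(1-\Omega)-z\Omega-Q,\qquad
\frac{d\Omega_R}{dx}=\Omega(z-\Omega_R),\qquad
\frac{d\Omega_X}{dx}=Q-\Omega\,\Omega_X, \tag{7}
$$

where $Q=\mu z^2f(\xi)$ and $\xi=r\Omega/(\mu z)$. In addition $d\ln z/dx=2-\Omega/2$, so that $H_ee^{-2x}\le H\le H_e$.

### A. Monotonicity in the coupling

Taking $z$ as the independent variable gives

$$
z\frac{d\Omega}{dz}=\frac{2\,[\Omega(1-\Omega)-z\Omega-Q]}{4-\Omega}, \tag{8}
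$$

$$
z\frac{d\Omega_R}{dz}=w(\Omega)\,(z-\Omega_R),\qquad w(\Omega)=\frac{2\Omega}{4-\Omega}. \tag{9}
$$

The first equation is closed, and $w$ is increasing. The difference $u=z-\Omega_R$ starts positive and obeys $z\,du/dz=z-wu$. Hence $\Omega_R<z$ at all times.

Consider two transfer functions with $Q_1(z,\Omega)\ge Q_2(z,\Omega)$ and the same initial data. Comparison of solutions of the scalar equation (8) gives $\Omega_1\le\Omega_2$, and so $w_1\le w_2$. The difference $d=\Omega_{R,2}-\Omega_{R,1}$ starts at zero and satisfies

$$
z\,d'+w_1d=(w_2-w_1)(z-\Omega_{R,2})\ge0 .
$$

Thus $d\ge0$. Since $F=1-\Omega_R(\infty)$, we have $F_1\ge F_2$. The function $Q$ increases with $r$, and $1-e^{-\xi}\le\xi\le e^\xi-1$. This proves the following.

**Result 1.** *At fixed $m$, $\Gamma_h$ and $H_e$, $\Delta N_{\rm eff}$ is a nondecreasing function of $\Gamma_X$ for either statistics, and*

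$$
F_{\rm fermion}\le B_X\le F_{\rm boson}. \tag{10}
$$

### B. Dilution of early radiation

Radiation made early is diluted when the remaining inflatons decay. To quantify this, let $E=a^4\rho$ and $N=a^3\rho_\phi$. Equation (3) implies

$$
\frac{dE}{da}=N,\qquad \frac{dt}{da}=a\sqrt{\frac{3M_P^2}{E}} . \tag{11}
$$

The radiation present at a time $t_1$ has its share of the total energy reduced by the factor $E_1/E_\infty$. In this subsection we set $a(t_1)=1$.

Suppose first that $N=N_1e^{-\Gamma_\phi(t-t_1)}$. In conformal time $\tau$, Eq. (11) gives $a_\tau^2=E/3M_P^2$ and $a_{\tau\tau}=N/6M_P^2$. Therefore $a_{\tau\tau\tau}+\Gamma_\phi\,a\,a_{\tau\tau}=0$. Setting $a=U(\eta)/\sqrt{\zeta_1}$ and $\eta=\Gamma_\phi(\tau-\tau_1)/\sqrt{\zeta_1}$, we obtain

$$
U'''+UU''=0,\qquad (U,U',U'')_{\eta=0}=\Big(\sqrt{\zeta_1},\;1,\;\frac{\Omega_1}{2\sqrt{\zeta_1}}\Big),\qquad \frac{E_\infty}{E_1}=U'(\infty)^2 . \tag{12}
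$$

This is the Blasius equation of boundary-layer theory. We define

$$
\Psi(\Theta)=U'(\infty)^{-2}\quad\text{for the initial data}\quad\Big(0,\;1,\;\frac{1}{2\sqrt\Theta}\Big). \tag{13}
$$

For nonnegative initial data that are not all zero, $U$ is nondecreasing and positive for $\eta>0$. Then $U''=U''(0)\exp(-\int_0^\eta U)$ decays exponentially, locally uniformly in the data. It follows that $U'(\infty)$ depends continuously on the data. In particular, $\Psi\to1$ as $\Theta\to\infty$.

The data $(0,0,\kappa)$ give $U'(\infty)=1$ for $\kappa=0.469600\pm0.000022$ [16]. Using the symmetry $U(\eta)\to cU(c\eta)$ with $c^3=2\kappa\sqrt\Theta$, we find

$$
\Psi(\Theta)\simeq(2\kappa)^{4/3}\,\Theta^{2/3}=0.920\,\Theta^{2/3}\qquad(\Theta\to0).
$$

As a check, $1/0.920$ is the factor $1.09$ obtained numerically for the entropy released by a decaying particle [17].

We also need an explicit inequality, for which we assume only $N\le N_1e^{-\Gamma_\phi(t-t_1)}$. With $b=a-1$, Eq. (11) gives $E\le E_1(1+\Omega_1b)$. Since $b/\sqrt{b+s}\ge\sqrt{b-s}$ for $b\ge s$,

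$$
\sqrt{\Omega_1}\,H_1(t-t_1)\ge\int_0^b\frac{b'\,db'}{\sqrt{b'+1/\Omega_1}}\ge\frac23\Big[\max\Big(b-\frac1{\Omega_1},\,0\Big)\Big]^{3/2}.
$$

Hence $b\le1/\Omega_1+[\tfrac32\sqrt{\Omega_1}H_1(t-t_1)]^{2/3}$. Integration by parts gives

$$
E_\infty-E_1\le\Omega_1E_1\int_{t_1}^\infty\Gamma_\phi e^{-\Gamma_\phi(t-t_1)}\,b\,dt .
$$

Inserting the bound on $b$ and using $(3/2)^{2/3}\,\Gamma(5/3)<1.183$, we arrive at

$$
\frac{E_\infty}{E_1}\le2+1.183\left(\frac{\Omega_1^2}{\zeta_1}\right)^{2/3}. \tag{14}
$$

## V. Inflaton decaying to dark bosons and fermions

The departure from $F=B_X$ is measured by $\Sigma=\Omega_X-r\Omega_R$, which vanishes at $t_e$. Equation (7), together with $dE/dx=\Omega E$, gives

$$
\frac{d(E\Sigma)}{dx}=E\,\Omega\,\frac{\Gamma_X}{H}\left(\frac{f}{\xi}-1\right),\qquad F=B_X+(1-B_X)\,\Sigma_\infty . \tag{15}
$$

### A. Bosons

Differentiating the definition of $\xi$ gives

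$$
\frac{d\xi}{dx}=-\Big(1+\frac\Omega2+z\Big)\xi-\frac{\Gamma_X}{H}\,f(\xi). \tag{16}
$$

We introduce

$$
\xi_e=\frac{96\pi^2M_P^2H_e\Gamma_X}{g\,m^4},\qquad \ell=\ln\frac{H_e}{\Gamma_X},\qquad L=e^{2/\ell}\ln(1+\ell e^{\ell}),\qquad \Theta=\frac{\zeta_e\,\xi_e^2}{L^2}. \tag{17}
$$

Here $\zeta_e=\Gamma_\phi/H_e$, and $L\simeq\ell+\ln\ell+2$ varies only logarithmically. We assume $\ell\ge3$.

Because $\Gamma_X/H\ge e^{-\ell}$, Eq. (16) implies $\frac{d}{dx}(e^\xi-1)^{-1}\ge e^{-\ell}$. Therefore

$$
\xi(x)\le\ln\left(1+\frac{e^\ell}{x}\right), \tag{18}
$$

however large $\xi$ was initially.

We evaluate this at $x_1=1/\ell$. The identity $\Omega=(\xi/\xi_e)(H_e/H)$ gives $\Omega_1\le L/\xi_e$. Thus, for $\xi_e\gg L$, most of the condensate is converted within a fraction of an $e$-fold. To leading order in $\ell$, this upper bound agrees with the surviving fraction estimated in Ref. [8].

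The SM receives little energy in the same interval. By Eq. (7),

$$
(1+r)\,\Omega_R(x_1)\le\zeta_1x_1\le\zeta_e\,e^{2/\ell}/\ell\le\zeta_e .
$$

Since $\Sigma=1-\Omega-(1+r)\Omega_R$, it follows that $\Sigma_1\ge1-L/\xi_e-\zeta_e$.

For bosons $f\ge\xi$. Consequently $E\Sigma$ never decreases, and $\Sigma_\infty\ge\Sigma_1E_1/E_\infty\ge0$. For the same reason $N$ decays at least at the rate $\Gamma_\phi$. Equation (14) therefore applies, with $\Omega_1^2/\zeta_1\le1/\Theta$. This proves the main inequality.

**Result 2.** *For bosonic $X$ and $\ell\ge3$,*

$$
F\ \ge\ B_X+(1-B_X)\,\frac{1-L/\xi_e-\zeta_e}{2+1.183\,\Theta^{-2/3}} . \tag{19}
$$

The proof uses only $f\ge e^\xi-1$. It therefore also covers the Boltzmann prescription $f=(e^{2\xi}-1)/2$ of Ref. [6] and the enhanced width $\Gamma_Xe^{\xi}$ of Ref. [8]. The proof is also unchanged if any part of the energy is already in $X$ at $t_e$.

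Appendix B shows that stimulated decay after the initial burst is negligible when $\ell$ is large. This determines $F$ itself.

**Result 3.** *For bosonic $X$, as $\Gamma_\phi/H_e\to0$,*

$$
\boxed{\,F=B_X+(1-B_X)\,\Psi(\Theta)+o(1)\,} \tag{20}
$$

*uniformly in $r$ and $\mu$.*

The relation $F=B_X$ is the limit $\Theta\to0$ of this formula. For $\Theta\gg1$, nearly all the radiation is dark, however small $B_X$ is. If all couplings are multiplied by $s$, then $B_X$ stays fixed while $\Theta$ grows as $s^6$, up to logarithms.

At small $\Theta$, the coefficient of $\Theta^{2/3}$ in Eq. (19) is $1/1.183=0.845$, against the exact $0.920$. The explicit inequality thus loses only 8% in this limit.

### B. Fermions

For fermions, $0\le1-f/\xi\le\xi/2$. We also have $(\Gamma_X/H)\,\xi=r^2\Omega/\mu\le r^2/\mu$. Inserting these in Eq. (15) and using $E\Omega\,dx=dE$ gives $\Sigma_\infty\ge-r^2/2\mu$. Therefore

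$$
B_X\Big(1-\frac{r}{2\mu}\Big)\le F\le B_X . \tag{21}
$$

The relation of Ref. [1] is thus accurate when $r\ll\mu$.

For larger $r$ we use the exclusion principle directly. No occupied mode has momentum above $m/2$, so $\rho_X\le\rho_*/4$. Equivalently, $\Omega_X\le\mu z^2/4$.

Assume $\mu z_e^2<4$, and let $\Omega^*$ solve Eq. (8) with $Q=\mu z^2$ and $\Omega^*(z_e)=1-\mu z_e^2/4$. Let $z_f$ be its first zero. Substitution shows that

$$
\Omega_R^*=1-\Omega^*-\mu z^2/4
$$

solves Eq. (9) with $\Omega=\Omega^*$ and $\Omega_R^*(z_e)=0$. In particular $\Omega_R^*<z$. This is the history in which the Fermi sphere stays full until the condensate runs out.

Now take any history with $\Omega_X\le\mu z^2/4$ and a visible decay rate $\Gamma_{\rm vis}(t)\ge\Gamma_h$. At any $z\le z_f$ where $\Omega_R\le\Omega_R^*$, we have $\Omega\ge\Omega^*$, and so

$$
z\frac{d\Omega_R}{dz}=w(\Omega)\Big(\frac{\Gamma_{\rm vis}}{H}-\Omega_R\Big)\ge w(\Omega^*)(z-\Omega_R^*)=z\frac{d\Omega_R^*}{dz}.
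$$

Hence $\Omega_R$ cannot fall below $\Omega_R^*$ on $[z_e,z_f]$. After $z_f$ it cannot fall below $\Omega_R^*(z_f)=1-\mu z_f^2/4$, because this value is less than $z_f$ and $\Omega_R$ is nondecreasing whenever $\Omega_R<z$. We conclude that $F\le\mu z_f^2/4$.

This ceiling is reached in the model of Section III. As $r\to\infty$, $f\to1$ uniformly wherever $z$ is bounded and $\Omega$ is bounded away from zero. The solution of Eq. (8) therefore converges to the solution with $f=1$, up to the first zero of the latter. Afterwards $\Omega$ is bounded by a $Q=0$ solution with vanishingly small initial value, so $\Omega_R$ no longer changes.

It remains to account for the offset $\mu z_e^2/4$ between the two initial conditions. The $\Omega$-derivative of the right side of Eq. (8) is at most $1/2$, so the offset grows by at most $(z/z_e)^{1/2}$. It therefore disappears as $z_e\to0$.

**Result 4.** *For fermionic $X$, any dark coupling, and any visible rate $\Gamma_{\rm vis}(t)\ge\Gamma_h$,*

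$$
F\le F_{\max}\equiv\frac{\mu z_f^2}{4}. \tag{22}
$$

*In the limit $\Gamma_h/H_e\to0$ this bound is optimal. It is approached for $\Gamma_{\rm vis}=\Gamma_h$ and $r\to\infty$.*

In the same limit, Appendix C shows that

$$
F_{\max}\le\frac{\mu\bar z^2}{4}\quad\text{whenever}\quad \mu D(\bar z)\ge1,\qquad D(z)=\sqrt{\frac{\pi}{2z}}\,(z-2)\,e^{z/2}-z, \tag{23}
$$

and that $F_{\max}=[1+o(1)]\,\mu\ln^2(1/\mu)$ as $\mu\to0$.

One case is elementary. For $\mu=8/25$, Eq. (8) is solved by $\Omega^*=1-2z/5$. Then $F_{\max}=1/2$, so $\Delta N_{\rm eff}\le2.86$ even for $B_X\to1$, where the relation $F=B_X$ predicts a divergence.

### C. Limits on the couplings

**Bosons.** Assume $\Gamma_\phi\le10^{-4}H_e$. There are two cases.

- If $L/\xi_e+\zeta_e\le0.1$, Eqs. (2) and (19) require $2+1.183\,\Theta^{-2/3}>0.9/0.0361$. This gives $\Theta<0.0118$.
- Otherwise $L/\xi_e>0.0999$, and Eq. (17) gives $\Theta<0.0101$.

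In both cases the data imply

$$
\Theta<0.012 . \tag{24}
$$

Using $\Gamma_\phi\ge\Gamma_h$, we obtain a limit that holds in addition to $B_X<0.0361$:

$$
B_X<r<9.9\times10^{-6}\,g\,L\left(\frac{m}{T_{\rm RH}}\right)^4\left(\frac{\Gamma_h}{H_e}\right)^{1/2}. \tag{25}
$$

This limit survives a thermal enhancement of the visible rate, provided $\Omega_R$ stays negligible up to $x=1/\ell$. To see this, repeat the proof of Result 2 with $\Omega_X$ in place of $\Sigma$, and with $\Gamma_h$ in place of $\Gamma_\phi$ in Eq. (14).

For the scalar, Eqs. (10) and (25) become

$$
\lambda_\varphi<0.194\,\lambda_H,\qquad \lambda_H\lambda_\varphi^2<0.015\,L\left(\frac{m}{M_P}\right)^2\left(\frac{m}{H_e}\right)^{1/2}. \tag{26}
$$

The first inequality is the limit of Ref. [1] with current data. The second is new. Combining them eliminates the Higgs coupling:

$$
\lambda_\varphi<0.15\,L^{1/3}\left(\frac{m}{M_P}\right)^{2/3}\left(\frac{m}{H_e}\right)^{1/6}. \tag{27}
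$$

For the gauge boson, replace $\lambda_\varphi$ by $g_\gamma$. The coefficient $0.194$ becomes $0.137$, the coefficient $0.015$ is unchanged, and $0.15$ becomes $0.13$.

Table II evaluates Eq. (25) for the scalar. Its right side decreases with $r$ through $L$, so each entry can be checked by substitution.

The table also shows two measures of the validity of the model. The resonance is narrow if the Mathieu parameter $q=4\lambda_\varphi\Phi/m$ is small, where $\Phi$ is the inflaton amplitude. In our variables $q^2=8\xi H/(\pi m)$. For rescattering we have only an order-of-magnitude estimate. A rate of order $q^2m\sim\xi H$ acts during the time $q/H$ that a mode spends in the band, so we expect assumption 4 to hold for $q_e\xi_e\lesssim1$.

**Table II.** *Limits for a dark scalar with $m=10$ TeV. The last two columns are evaluated at the limit. The third row lies outside the range in which rescattering is estimated to be small.*

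| $T_{\rm RH}$ | $\Gamma_h/H_e$ | $L$ | Upper limit on $B_X$ | Gain over $0.036$ | $q_e$ | $q_e\xi_e$ |
|---|---|---|---|---|---|---|
| 1 TeV | $10^{-5}$ | 21.8 | $6.9\times10^{-3}$ | 5 | $2\times10^{-4}$ | 0.1 |
| 2 TeV | $10^{-5}$ | 24.5 | $4.9\times10^{-4}$ | 70 | $4\times10^{-4}$ | 0.3 |
| 1 TeV | $10^{-8}$ | 32.1 | $3.2\times10^{-4}$ | 110 | $0.04$ | $10^3$ |

The new limit matters when $H_e$ is far below $m$. If the two are comparable, as just after large-field inflation, a narrow resonance implies $\xi_e\lesssim1$ and hence $\Theta\ll1$. Nothing is then gained over the branching-fraction limit.

**Fermions.** Take $g=4$. For $T_{\rm RH}\le0.13\,m$ we have $\mu\ge1$, and Eq. (21) excludes $r=0.0383$. By Result 1 all larger $r$ are excluded too, so $B_X<0.037$.

At higher temperature, $D(11.1)>869$. Equations (22) and (23) then give $F<0.0355$ for all $\mu\le1.15\times10^{-3}$. For $T_{\rm RH}\ge0.75\,m$, the decay of the condensate therefore satisfies Eq. (2) for every $B_X$.

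Two effects outside the model become relevant at such temperatures. Thermal masses can suppress the visible rate, which Result 4 does not cover. The plasma also creates inflaton quanta, whose decay is an additional source of $X$ [12]. Integrating the injection rate $B_X\Gamma_h\,m\,n_\phi^{\rm eq}$ over a radiation era gives the estimate $\delta F\approx0.03\,B_X(T_{\rm RH}/m)^2$. This contribution must be included before a model with $B_X$ of order one is declared viable.

## VI. Discussion and Conclusion

We have determined the dark radiation produced by a decaying inflaton condensate, keeping quantum statistics and backreaction. Our findings are the following.

- $\Delta N_{\rm eff}$ remains monotonic in the dark coupling, but it is not a function of $B_X$ alone. The relation of Ref. [1] is a lower bound for bosons and an upper bound for fermions.

- For bosons and slow reheating, that relation is replaced by $F=B_X+(1-B_X)\Psi(\Theta)$. The parameter $\Theta$ scales essentially as the sixth power of the couplings.

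- For $\Gamma_\phi\le10^{-4}H_e$, current data require $\Theta<0.012$. This limits the dark coupling itself, Eq. (27). In the first two benchmarks of Table II it lowers the limit on $B_X$ by factors of about 5 and 70.

- For fermions, the decay of the condensate cannot give more than $F_{\max}$, which behaves as $\mu\ln^2(1/\mu)$ at small $\mu$. This ceiling does not depend on the Yukawa coupling and is optimal for slow reheating.

These results rest on the four assumptions of Section III. We have not treated broad resonance, fragmentation of the condensate, or the three-body channel of Ref. [1]. The most useful extension would be to establish whether Eq. (19) survives strong rescattering, since that could carry the new limit over to large-field inflation.

## Appendix A: Occupation numbers for a depleted condensate

Consider a box of volume $V$ during an interval that is short compared with $1/H$ and $1/\Gamma_h$, but long compared with the time a mode takes to cross the band. Let $A$ annihilate an inflaton at rest. Let $K_j$ annihilate a pair of $X$ particles with opposite momenta, and let $n_j$ count these pairs. We call $j$ a channel.

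Near the resonance, the energy of each pair falls at the rate $\beta=mH$. The number $A^\dagger A+\sum_jn_j$ is conserved in the rotating-wave approximation, so this drift can be moved to the inflaton term:

$$
\hat H=\beta t\,A^\dagger A+\sum_j\Big[\varepsilon_jn_j+G\,(A^\dagger K_j+K_j^\dagger A)\Big]. \tag{A1}
$$

The number of channels per unit pair energy is $\nu=gVm^2/32\pi^2$. The golden rule fixes $G$ through $\Gamma_X=2\pi G^2\nu$. Set $\delta=2\pi G^2/\beta$. For $\mathcal N=\rho_\phi V/m$ inflatons, we then have $\delta\mathcal N=\xi$.

The Hamiltonian (A1) is integrable. For fermions it is the driven Tavis–Cummings model [14, 15], and for bosons it was solved in Ref. [13]. Its possible relevance to the decay of scalar fields is noted in Ref. [18].

We use the following result of Refs. [13–15]. Suppose that all channels are empty at $t=-\infty$. For any distinct $\varepsilon_j$, however closely spaced, the probabilities at $t=+\infty$ are exactly those obtained by crossing the channels one at a time in order of energy. A channel reached with $\mathcal N$ inflatons left receives $n$ pairs with probability

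$$
P_n=e^{-\delta(\mathcal N-n)}\prod_{i=0}^{n-1}\big(1-e^{-\delta(\mathcal N-i)}\big)\quad\text{(bosons)},\qquad
P_1=1-P_0=1-e^{-\delta\mathcal N}\quad\text{(fermions)}. \tag{A2}
$$

Both formulas describe a sequence of trials. Each trial converts one inflaton with probability $1-e^{-\delta\mathcal N}$, where $\mathcal N$ is the current number. For bosons, the next channel is entered after a failed trial. For fermions, it is entered after every trial.

The numbers of channels used at the successive values of $\mathcal N$ are therefore independent geometric variables. Their means are $1/(e^\xi-1)$ for bosons and $1/(1-e^{-\xi})$ for fermions. In both cases the mean is $1/f(\xi)$.

Lowering $\xi$ between two fixed positive values involves $O(V)$ such variables, with bounded variances. By the law of large numbers, as $V\to\infty$ the number $\mathcal K$ of channels crossed obeys $d\mathcal N/d\mathcal K=-f(\xi)$. Channels reach the resonance at the rate $d\mathcal K/dt=\nu\beta$. On time scales longer than the crossing time, we thus have

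$$
J=\frac mV\,\nu\beta\,f(\xi)=H\rho_*f(\xi),
$$

which is Eq. (4). We did not assume that the depletion is slow.

## Appendix B: Proof of Result 3

We must show that $\Sigma_\infty-\Psi(\Theta)\to0$. The function $\Psi$ is continuous on $[0,\infty]$, so it suffices to consider sequences with $\zeta_e\to0$ and $\Theta\to\Theta_0\in[0,\infty]$. Along any such sequence, $\ell\ge\ln(1/\zeta_e)\to\infty$ and $L/\ell\to1$.

*End of the burst.* Let $x_2$ be the first time at which $\xi\le\ell$. Equation (18) gives $\xi(1/\ell)\le\ell+\ln(1+\ell)$. Equation (16) gives $d\xi/dx\le-\ell$ while $\xi\ge\ell$. Hence

$$
x_2\le\frac{1+\ln(1+\ell)}{\ell}\to0 .
$$

*Later stimulated decay.* Define

$$
\Delta(x)=\int_{x_2}^x\frac{\Gamma_X}{H}\Big(\frac f\xi-1\Big)dx' .
$$

Equation (16) implies $|d\xi/dx|\ge\xi(1+\Gamma_X/H)$. In particular $\xi\le\ell e^{-(x-x_2)}$ for $x\ge x_2$. It follows that

$$
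\frac{\Gamma_X}{H}\le e^{2x-\ell}\le\frac{C^2}{\xi^2},\qquad C=\ell\,e^{x_2-\ell/2}.
$$

We change the integration variable to $\xi$ and split the range at $\xi=1$:

$$
\Delta(\infty)\le\int_0^\ell\min\Big(1,\frac{C^2}{\xi^2}\Big)\frac{e^\xi-1-\xi}{\xi^2}\,d\xi\le2C+C^2\int_1^\ell\frac{e^\xi}{\xi^4}\,d\xi=O(\ell^{-2}). \tag{B1}
$$

Since $\Omega E\le E_\infty$, Eq. (15) now gives

$$
0\le\Sigma_\infty-\Sigma_2\,\frac{E_2}{E_\infty}\le\Delta(\infty)\to0 . \tag{B2}
$$

*Dilution.* For $x\ge x_2$ we have $N=N_2\,e^{-\Delta(x)}e^{-\Gamma_\phi(t-t_2)}$. Regard $\Delta$ as a given function of $a$. In Eq. (11), the derivative of $E$ then increases with $-t$, and the derivative of $-t$ increases with $E$.

The comparison principle for cooperative systems therefore places $E$ between the two solutions in which $e^{-\Delta(x)}$ is replaced by $1$ and by $e^{-\Delta(\infty)}$. By Eq. (12), $E_\infty/E_2$ lies between the values of $U'(\infty)^2$ for the data

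$$
\Big(\sqrt{\zeta_2},\;1,\;\frac{c\,\Omega_2}{2\sqrt{\zeta_2}}\Big),\qquad c=1\ \text{ and }\ c=e^{-\Delta(\infty)} . \tag{B3}
$$

Here $c\to1$ and $\zeta_2\to0$. Whenever $\xi_e>\ell$, we also have $\Omega_2=(\ell/\xi_e)(H_e/H_2)$, so that $\zeta_2/\Omega_2^2=[1+o(1)]\,\Theta$.

*The limit.* Suppose $\Theta_0>0$. Then $\xi_e/\ell\to\infty$ and $\Omega_2\to0$. Because $(1+r)\Omega_R<\zeta$, it follows that $\Sigma_2\to1$. Continuity of $U'(\infty)$ gives $E_2/E_\infty\to\Psi(\Theta_0)$, and Eq. (B2) yields $\Sigma_\infty\to\Psi(\Theta_0)$.

Suppose $\Theta_0=0$. For terms of the sequence with $\xi_e\le\ell$, we have $x_2=0$ and $\Sigma_2=0$. For the other terms, $U''(0)\to\infty$ in Eq. (B3). The scaling argument below Eq. (13) then gives $E_2/E_\infty\to0$, while $0\le\Sigma_2\le1$. In both cases $\Sigma_\infty\to0=\Psi(0)$. This completes the proof.

## Appendix C: The fermion ceiling in closed form

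In this appendix $\Omega$ stands for $\Omega^*$, and a prime denotes $d/dz$.

The bracket $\Omega(1-\Omega)-z\Omega-\mu z^2$ in Eq. (8) is negative at $z_e$. At a zero of the bracket we would have $\Omega'=0$, so its derivative there would be $-\Omega-2\mu z<0$. The bracket therefore stays negative. Since $2/(4-\Omega)\ge1/2$,

$$
2z\,\Omega'\le\Omega(1-\Omega)-z\Omega-\mu z^2 . \tag{C1}
$$

Define

$$
\psi=\operatorname{erf}\sqrt{z/2},\qquad \Omega_0=\frac{2z\psi'}{\psi}=\sqrt{\frac{2z}{\pi}}\;\frac{e^{-z/2}}{\psi}.
$$

The function $\Omega_0$ satisfies Eq. (C1) with equality for $\mu=0$. The ratio $h=\Omega/\Omega_0$ therefore obeys $2zh'\le\Omega_0h(1-h)-\mu z^2/\Omega_0$, and so

$$
\big[\psi(1-h)\big]'\ge\frac{\psi\,\Omega_0}{2z}(1-h)^2+\frac{\mu z\psi}{2\Omega_0}\ge\mu\sqrt{\frac\pi8}\;\sqrt z\,e^{z/2}\,\psi^2 .
$$

At $z_e$, the quantity $\psi(1-h)$ is $O(z_e^{3/2})$. Taking $z_e\to0$ and integrating, we find $h\le1$. At $z_f$ we have $h=0$ and $\psi<1$, so

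$$
\mu\sqrt{\frac\pi8}\;I(z_f)<1,\qquad I(z)=\int_0^z\sqrt s\,e^{s/2}\,\psi(s)^2\,ds . \tag{C2}
$$

To bound $I$ from below, we use

$$
\psi(s)^2\ge1-2\operatorname{erfc}\sqrt{s/2}\ge1-2\sqrt{\frac{2}{\pi s}}\;e^{-s/2}
$$

and then $\sqrt s\ge s/\sqrt z$ in the leading term. The result is $\sqrt{\pi/8}\,I(z)\ge D(z)$. Since $I$ is increasing, $\mu D(\bar z)\ge1$ implies $z_f\le\bar z$. This proves Eq. (23). It also gives $z_f\le[2+o(1)]\ln(1/\mu)$ as $\mu\to0$.

For the opposite inequality, drop the positive term $\Omega(1-\Omega)$ in Eq. (8). Using $2/(4-\Omega)\le\frac12+\frac\Omega6\le\frac23$ and $\Omega\le\Omega_0$, we get

$$
\Omega'\ge-\Big(\frac12+\frac{\Omega_0}{6}\Big)\Omega-\frac23\,\mu z .
$$

The constant $k=\frac16\int_0^\infty\Omega_0\,dz$ is finite and independent of $\mu$. Integrating from $\Omega(0)=1$ to $\Omega(z_f)=0$ gives

$$
1\le\tfrac43\,e^{k}\,\mu\,z_f\,e^{z_f/2}.
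$$

Hence $z_f=[2+o(1)]\ln(1/\mu)$, and $F_{\max}=[1+o(1)]\,\mu\ln^2(1/\mu)$.
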